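\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\barbla}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Maximum Principles for the Mean Curvature Flow\\ of Symplectic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed surface moving by mean curvature in an Einstein four-manifold. M.-T. Wang proved that the flow has no type I singularity if $\Sigma$ is symplectic for a parallel K\"ahler form, and no singularity at all if $\Sigma$ is symplectic for two such forms of opposite orientations. We give short proofs of both theorems that use no local regularity theory. Long time existence follows from a pointwise curvature estimate, obtained by the maximum principle without any blow-up. In non-negative curvature the same estimate leads to convergence at infinity.
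\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete four-dimensional Einstein manifold, $Ric=cg$, and let $\Sigma$ be a closed connected oriented surface. An immersion $F_0:\Sigma\to M$ generates a mean curvature flow
\[
F:\Sigma\times[0,T)\to M,\qquad \frac{dF}{dt}=H,
\]
where $T$ always denotes the maximal time of existence. We write $\Sigma_t$ for the immersed surface at time $t$ and $A$ for its second fundamental form. If $T<\infty$ and $(T-t)|A|^2$ is bounded, the flow has a singularity of type I. A two-form $\omega$ on $M$ defines the function $*\omega=\omega(e_1,e_2)$, where $e_1,e_2$ is an oriented orthonormal frame of $\Sigma_t$. When $\omega$ is a K\"ahler form and $*\omega>0$, the surface is called symplectic.

This article gives simpler proofs of the four theorems of Wang \cite{wa}. The first was also found by Chen and Li \cite{cl}.

\begin{thmA}
If $M$ is K\"ahler--Einstein and $\Sigma_0$ is symplectic, then every $\Sigma_t$ is symplectic and the flow has no type I singularity.
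\end{thmA}

A second K\"ahler form excludes singularities altogether. Recall that a calibrating form is a closed form of comass one.

\begin{thmB}
Suppose $M$ is oriented and carries parallel calibrating two-forms $\omega'$ and $\omega''$, self-dual and anti-self-dual respectively. If $*\omega'>0$ and $*\omega''>0$ on $\Sigma_0$, then $T=\infty$.
\end{thmB}

In \cite{wa} the next theorem has the further hypothesis that $*\omega'$ and $*\omega''$ are close to one. We shall not need it.

\begin{thmC}
If $c\geq0$ in Theorem B, then $F_t$ converges smoothly to a totally geodesic immersion as $t\to\infty$.
\end{thmC}

The basic example is the product of two unit spheres, with area forms $\omega_1$ and $\omega_2$.

\begin{thmD}
Let $M=S^2\times S^2$. If $*\omega_1\geq|*\omega_2|$ on $\Sigma_0$, strictly at some point, then $T=\infty$ and $\Sigma_t$ converges smoothly to a slice $S^2\times\{q\}$.
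\end{thmD}

Wang proves Theorems A and B by weighted monotonicity formulas, parabolic blow-up and White's regularity theorem \cite{wh}. For convergence he adds the theorems of Ilmanen \cite{il} and Simon \cite{si}. The closest later work concerns graphs of area decreasing maps, for which Theorem C is known in the form above. Smoczyk, Tsui and Wang \cite{stw}, in the flat case, and Savas-Halilaj and Smoczyk \cite{ss1} bound the mean curvature by comparing it with
\[
w=\sqrt{(*\omega')(*\omega'')}.
\]
To pass from $H$ to $A$, both papers still rely on blow-up or regularity theory. The direct estimates of $|A|$ known to us need an extra assumption: a quantitative strengthening of $w>0$ in \cite{wa,ss2}, or a Lagrangian condition in \cite{stw}. The obstacle, explained in \cite{stw}, is that the coefficient of $|A|^4$ in the evolution of $|A|^2$ is too large for the hypersurface argument of Ecker and Huisken \cite{eh}.

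Our main observation is that for surfaces this coefficient does not matter. By the Codazzi equation, the gradient term in the evolution of $\log|A|$ is as small as we please, up to an error of order $(1+|\nabla H|^2)/|A|^2$. We may therefore divide $|A|$ by an arbitrarily high power of $w$, and absorb the error using the evolution of $|H|^2$. Theorem B then follows by examining a maximum point of
\[
|A|\,w^{-p}\exp(|H|^2/K^2).
\]
No monotonicity formula, compactness theorem or Bernstein theorem is involved. For Theorem A we keep the weighted monotonicity formula of \cite{wa,cl}, but an explicit barrier replaces White's theorem. Only one small disc has to be passed to a limit, so densities and multiplicities do not arise. For Theorems C and D, a direct proof of exponential decay replaces \cite{il} and \cite{si}.

In \S2 we recall the general facts we use and derive the equation of $*\omega$. Theorem A is proved in \S3. Theorem B is proved in \S4, which is independent of \S3. Convergence is treated in \S5 and the product of spheres in \S6.

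\section{Evolution equations}

Put $L=\frac{d}{dt}-\Delta$, where $\Delta$ is the Laplacian of $\Sigma_t$. The connection of $M$ is $\barbla$, its curvature is $R(X,Y)=[\barbla_X,\barbla_Y]-\barbla_{[X,Y]}$, and $\nabla$ denotes the induced tangent and normal connections. We write $A_{ij}=A(e_i,e_j)$ and sum over repeated tangent indices. The Codazzi equation reads
\[
\nabla_iA_{jk}-\nabla_jA_{ik}=(R(e_i,e_j)e_k)^\perp .
\]

We use the following standard facts about an arbitrary mean curvature flow of a closed submanifold of a complete manifold; see \cite{hu1,hu2} and, in higher codimension, \cite{ab,sm}. If $T<\infty$, then $|A|$ is unbounded. The metric and area element satisfy $\frac{d}{dt}g_{ij}=-2\la H,A_{ij}\ra$ and $\frac{d}{dt}d\mu_t=-|H|^2d\mu_t$, and
\begin{equation}\label{H}
L|H|^2=-2|\nabla H|^2+2\sum_{i,j}\la H,A_{ij}\ra^2+2\la R(H,e_i)e_i,H\ra .
\end{equation}
Suppose $R$ and each of its covariant derivatives are bounded along the flow. Then, for a constant $C_0>0$ whose value is irrelevant here,
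\begin{equation}\label{A}
L|A|^2\leq-2|\nabla A|^2+C_0(1+|A|^2)^2 .
\end{equation}
Moreover, for $0<r^2\leq\min\{1,t\}$,
\begin{equation}\label{der}
r^2|A|^2\leq\Lambda\ \text{ on }\Sigma\times[t-r^2,t]
\quad\Longrightarrow\quad
r^{k+1}|\nabla^kA|\leq C(k,\Lambda)\ \text{ on }\Sigma_t .
\end{equation}

Now let $\omega=\la J\cdot,\cdot\ra$ be a K\"ahler form for $g$. Complete $e_1,e_2$ to an orthonormal frame with $\omega^2(e_1,e_2,e_3,e_4)>0$. Let $I$ be the rotation of the normal plane with $Ie_3=e_4$, and set
\[
U_k=A_{k2}-IA_{k1},\qquad Q=|U_1|^2+|U_2|^2=|A|^2-2\la IA_{k1},A_{k2}\ra .
\]
Since $H=IU_1+U_2$, we have $Q\geq\frac12|H|^2$. The next equation is from \cite{wa,cl}. We derive it by differentiating the Gauss map, in the manner of \cite{rv,wa2}.

\begin{pro}\label{angle}
The function $\eta=*\omega$ satisfies
\begin{equation}\label{eta}
L\eta=\big(Q+c(1-\eta^2)\big)\eta .
\end{equation}
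If $\eta\geq\delta>0$ on $\Sigma_0$, then $\eta\geq\delta e^{\min\{c,0\}t}$ on $\Sigma_t$.
\end{pro}

\begin{proof}
The unit bivector $\nu=e_1\wedge e_2$ has derivatives
\[
\barbla_t\nu=\nabla_1H\wedge e_2+e_1\wedge\nabla_2H,\qquad
\barbla_k\nu=A_{k1}\wedge e_2+e_1\wedge A_{k2}.
\]
Differentiating the second formula gives
\[
\Delta\nu=\nabla_kA_{k1}\wedge e_2+e_1\wedge\nabla_kA_{k2}+2A_{k1}\wedge A_{k2}-|A|^2\nu .
\]
Let $P=R(e_1,e_2)$. By the Codazzi equation, $\nabla_kA_{k1}=\nabla_1H-(Pe_2)^\perp$ and $\nabla_kA_{k2}=\nabla_2H+(Pe_1)^\perp$. As $\omega$ is parallel and $\eta=\omega(\nu)$,
\begin{equation}\label{eta0}
L\eta=|A|^2\eta-2\omega(A_{k1},A_{k2})+\omega((Pe_i)^\perp,e_i).
\end{equation}
The form $\omega$ is self-dual of norm $\sqrt2$, so in the dual frame
\[
\omega=\eta(e^{12}+e^{34})+\alpha(e^{13}-e^{24})+\beta(e^{14}+e^{23}),
\qquad\eta^2+\alpha^2+\beta^2=1 .
\]
Hence the first two terms on the right of (\ref{eta0}) add up to $Q\eta$. Since $P$ commutes with $J$, the self-dual part of the two-form $P_{ab}=\la Pe_a,e_b\ra$ is a multiple $\lambda\omega$. The usual formula for the Ricci form gives $-4\lambda=\operatorname{tr}(JP)=2Ric(Je_1,e_2)=2c\eta$. The last term of (\ref{eta0}) is therefore
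\[
-\alpha(P_{13}-P_{24})-\beta(P_{14}+P_{23})=-2\lambda(\alpha^2+\beta^2)=c\eta(1-\eta^2).
\]
This proves (\ref{eta}). By the maximum principle $\eta$ stays positive. Then $L\eta\geq\min\{c,0\}\eta$, and the lower bound follows.
\end{proof}

\section{Type I singularities}

In this section $T<\infty$, $\tau=T-t$ and $u=1+|A|^2$, and we assume the type I bound $\tau u\leq\Lambda$. The maximal speed is then integrable in time, so the flow stays in a compact subset of $M$, and (\ref{A}) and (\ref{der}) apply. Embed a neighborhood of this set isometrically in $\R^N$. As a map to $\R^N$, the flow satisfies
\[
\frac{dF}{dt}=H,\qquad\Delta F=H-E,
\]
where $-E$ is the trace over $T\Sigma_t$ of the second fundamental form of $M$. The vector $E$ is bounded and normal to $M$.

We first find a fixed point near which the curvature blows up at the full rate. Statements of this kind are due to Giga and Kohn \cite{gk} for the semilinear heat equation, and to Stone \cite{st} and Le and Sesum \cite{ls} for hypersurfaces. The last two use Gaussian densities. Here a barrier suffices.

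\begin{lem}\label{center}
There are $y\in\R^N$ and $\epsilon,C>0$ such that, for every $t$ close to $T$, some point of $\Sigma_t$ satisfies $\tau u\geq\epsilon$ and $|F-y|^2\leq C\tau$.
\end{lem}

\begin{proof}
We consider only times so close to $T$ that $\tau\sup|E|^2\leq\frac12$. For $y\in\R^N$ put
\[
\phi=|F-y|^2/\tau,\qquad b_y=\tau^{-1}e^{\phi/8}.
\]
Then $\tau|\nabla\phi|^2\leq4\phi$ and
\[
\tau L\phi=\phi-4+2\la F-y,E\ra\geq\tfrac34\phi-4-4\tau|E|^2\geq\tfrac34\phi-6 .
\]
Consequently
\[
\frac{\tau Lb_y}{b_y}=1+\frac{\tau L\phi}{8}-\frac{\tau|\nabla\phi|^2}{64}\geq\frac14+\frac{\phi}{32}.
\]
Choose $\epsilon>0$ with $C_0\epsilon e^{4C_0\Lambda}<\frac14$. We claim that if $u<\epsilon b_y$ on $\Sigma$ at one time, then this holds at all later times. At a first point of equality we would have $C_0u^2\geq Lu\geq\epsilon Lb_y$, and hence
\[
C_0\tau u\geq\frac14+\frac{\phi}{32}.
\]
This forces $\phi\leq32C_0\Lambda$. But then $C_0\tau u=C_0\epsilon e^{\phi/8}<\frac14$, a contradiction.

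Let $Y_t$ be the set of $y$ for which $u\geq\epsilon b_y$ at some point of $\Sigma_t$. At such a point $\tau u\geq\epsilon$ and $\phi\leq8\log(\Lambda/\epsilon)$. The sets $Y_t$ are thus compact, and by the claim they decrease with $t$. Since $u$ is unbounded and $Lu\leq C_0u^2$, comparison with the ordinary differential equation gives $\max_{\Sigma_t}\tau u\geq1/C_0>\epsilon$. So $Y_t$ contains the image of a maximum point of $u$ and is not empty. Any $y\in\bigcap_tY_t$ has the required property.
\end{proof}

\begin{pro}\label{typeI}
If $M$ is K\"ahler--Einstein and $\eta\geq\delta>0$ on $\Sigma\times[0,T)$, the type I bound cannot hold.
\end{pro}

\begin{proof}
Suppose it holds, and take the point $y$ of Lemma \ref{center} as the origin. Let $\rho=\tau^{-1}e^{-|F|^2/4\tau}$ and $\xi=F^\perp/2\tau$, where $\perp$ now denotes the component normal to $\Sigma_t$ in $\R^N$. Following Huisken \cite{hu2}, we compute
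\[
\frac1\rho\frac{d\rho}{dt}=\frac1\tau-\frac{|F|^2}{4\tau^2}-\la\xi,H\ra,\qquad
\frac{\Delta\rho}{\rho}=-\frac1\tau+\frac{|F|^2}{4\tau^2}-|\xi|^2-\la\xi,H-E\ra .
\]
Integration by parts then gives, for any function $f$,
\[
\frac{d}{dt}\int f\rho\,d\mu_t=\int\big(Lf-f|H+\xi|^2+f\la\xi,E\ra\big)\rho\,d\mu_t .
\]
Take $f=2-\eta$. Then $1\leq f\leq2$, and $Lf\leq-\frac\delta2|H|^2+|c|$ by (\ref{eta}). Using
\[
\tfrac\delta2|H|^2+|H+\xi|^2\geq\tfrac\delta8(|H|^2+|\xi|^2),\qquad
2|\xi||E|\leq\tfrac\delta{16}|\xi|^2+C,
\]
we obtain
\[
\frac{d}{dt}\int f\rho\,d\mu_t\leq C\int f\rho\,d\mu_t-\frac\delta{16}\int(|H|^2+|\xi|^2)\rho\,d\mu_t .
\]
After multiplication by $e^{-Ct}$, this shows that the last integral is integrable over $[0,T)$. Since $1/\tau$ is not, there are times $t_m\to T$ with
\begin{equation}\label{small}
\tau_m\int(|H|^2+|\xi|^2)\rho\,d\mu_{t_m}\to0 .
\end{equation}

Consider the immersions $X_m=F(\cdot,t_m)/\sqrt{\tau_m}$ and the points $x_m\in\Sigma$ given by Lemma \ref{center}. The points $X_m(x_m)$ are bounded. By (\ref{der}) with $r^2=\tau_m$, so are the second fundamental forms of $X_m$ in $\R^N$ and their first derivatives. A neighborhood of $x_m$ is therefore a graph, with uniform $C^3$ bounds, over a tangent disc of fixed radius. A subsequence of these graphs converges in $C^2$ to an embedded disc $X$ with $|A|^2\geq\epsilon$ at its center.

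The quantity in (\ref{small}) is the integral over $X_m$ of $(\tau_m|H|^2+\frac14|X_m^\perp|^2)e^{-|X_m|^2/4}$, and the mean curvature of $X_m$ is $\sqrt{\tau_m}(H-E)$. Hence the limit disc is minimal and $X^\perp=0$. Differentiating the last identity gives $A(X,\cdot)=0$. A trace-free symmetric $2\times2$ matrix with a nonzero null vector vanishes. So $A=0$ wherever $X\neq0$, and by continuity everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{angle}, $\eta$ stays positive and has a positive lower bound if $T<\infty$. Proposition \ref{typeI} then excludes a type I singularity.
\end{proof}

\section{Long time existence}

From now on we assume the hypotheses of Theorem B. A self-dual two-form of comass one equals $e^{12}+e^{34}$ in a suitable frame. So $\omega'$ is a K\"ahler form, and $\omega''$ is a K\"ahler form for the opposite orientation. Proposition \ref{angle} applies to both $\eta'=*\omega'$ and $\eta''=*\omega''$, which thus remain positive. Reversing the orientation changes the sign of $I$, so the corresponding terms in (\ref{eta}) satisfy
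\[
Q'+Q''=2|A|^2 .
\]

The parallel forms $\omega_1=\frac12(\omega'+\omega'')$ and $\omega_2=\frac12(\omega'-\omega'')$ are decomposable, of unit length and Hodge dual to each other. Hence $M$ is locally a product of two surfaces with these area forms, each of Gauss curvature $c$. In particular $R$ is parallel, and (\ref{A}) and (\ref{der}) hold with constants independent of time. Set
\[
w=\sqrt{\eta'\eta''}\in(0,1],\qquad V=|A|^2+c\Big(1-\frac{(\eta')^2+(\eta'')^2}{2}\Big).
\]
Note that $V$ differs from $|A|^2$ by at most $|c|$. The first lemma is the mean curvature estimate of \cite{stw,ss1}.

\begin{lem}\label{mean}
We have
\begin{equation}\label{wH}
L\log w\geq V+|\nabla\log w|^2,\qquad L|H|^2\leq-2|\nabla H|^2+2V|H|^2 .
\end{equation}
Moreover $|H|\leq K$ on $\Sigma\times[0,T)$, where $K=1+\max_{\Sigma_0}|H|/w$.
\end{lem}

\begin{proof}
By (\ref{eta}),
\[
L\log w=V+\tfrac12|\nabla\log\eta'|^2+\tfrac12|\nabla\log\eta''|^2\geq V+|\nabla\log w|^2 .
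\]
On the normal plane $n=e_3\wedge e_4$ the forms $\omega',\omega''$ take the values $\pm\eta',\pm\eta''$. Its sectional curvature is therefore
\[
\sigma=c\big(\omega_1(n)^2+\omega_2(n)^2\big)=\tfrac c2\big((\eta')^2+(\eta'')^2\big).
\]
Since $\la R(H,e_i)e_i,H\ra=Ric(H,H)-\sigma|H|^2=(c-\sigma)|H|^2$, the second inequality follows from (\ref{H}).

From (\ref{wH}) we get $Lw\geq Vw$, and $L|H|\leq V|H|$ where $H\neq0$. Thus $z=|H|-Kw$ is initially negative and satisfies $Lz\leq Vz$ wherever it is positive. The maximum principle gives $|H|\leq Kw\leq K$.
\end{proof}

The second lemma is the refined Kato inequality of Schoen, Simon and Yau \cite{ssy} in dimension two, with the terms in $\nabla H$ retained. A related inequality is combined with the maximum principle in \cite{hh}, for mean convex hypersurfaces.

\begin{lem}\label{kato}
There is a constant $C_1$, depending only on a bound for $|R|$, such that for $0<\theta\leq1$ and wherever $A\neq0$,
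\[
(2-\theta)\big|\nabla|A|\big|^2\leq|\nabla A|^2+\frac{C_1}{\theta}(1+|\nabla H|^2).
\]
\end{lem}

\begin{proof}
Choose the frame so that $\nabla|A|$ is a multiple of $e_1$. Then $|\nabla|A||\leq|\nabla_1A|$. Write $\approx$ for equality up to an error bounded by a constant times $1+|\nabla H|$. The Codazzi equation and $A_{11}+A_{22}=H$ give
\[
-\nabla_1A_{11}\approx\nabla_1A_{22}\approx\nabla_2A_{12},\qquad
\nabla_1A_{12}\approx\nabla_2A_{11}\approx-\nabla_2A_{22}.
\]
Up to order, signs and such errors, the four entries of $\nabla_1A$ are thus those of $\nabla_2A$. Hence $|\nabla_2A|\geq|\nabla_1A|-s$, where $s=\sqrt{C_1(1+|\nabla H|^2)}$, and
\[
|\nabla A|^2=|\nabla_1A|^2+|\nabla_2A|^2\geq2|\nabla_1A|^2-2s|\nabla_1A|\geq(2-\theta)|\nabla_1A|^2-s^2/\theta .\qedhere
\]
\end{proof}

We come to the main estimate.

\begin{pro}\label{main}
Let $p=2C_0+4$. There is a constant $C$ such that, for all $t<T$,
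\[
\max_{\Sigma_t}|A|\leq C\Big(\min_{\Sigma\times[0,t]}w\Big)^{-p}.
\]
\end{pro}

\begin{proof}
Put $h=|H|^2/K^2$. By Lemma \ref{mean}, $0\leq h\leq1$ and $|\nabla h|\leq2|\nabla H|/K$. Consider a point where
\[
G=|A|\,w^{-p}e^{h}
\]
attains its maximum over $\Sigma\times[0,t]$. Since $|A|\leq G$ everywhere, it suffices to bound $|A|$ at this point independently of $t$. We may assume that it occurs at a positive time and that $|A|\geq1$ there. Then $\nabla\log G=0$ and $L\log G\geq0$.

By (\ref{A}),
\[
L\log|A|\leq\frac{2\big|\nabla|A|\big|^2-|\nabla A|^2}{|A|^2}+2C_0|A|^2 .
\]
Lemma \ref{kato} with $\theta=1/(2p)$, together with (\ref{wH}), now gives
\begin{align*}
L\log|A|&\leq\frac1{2p}\big|\nabla\log|A|\big|^2+2C_0|A|^2+2pC_1\frac{|\nabla H|^2}{|A|^2}+2pC_1,\\
-pL\log w&\leq-p|\nabla\log w|^2-p|A|^2+p|c|,\\
Lh&\leq-\frac{2|\nabla H|^2}{K^2}+2|A|^2+2|c| .
\end{align*}
Because $\nabla\log|A|=p\nabla\log w-\nabla h$ and $p\geq4$,
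\[
\frac1{2p}\big|\nabla\log|A|\big|^2\leq p|\nabla\log w|^2+\frac{|\nabla h|^2}{p}\leq p|\nabla\log w|^2+\frac{|\nabla H|^2}{K^2}.
\]
Adding, we find with $C_2=2pC_1+(p+2)|c|$ that
\[
0\leq L\log G\leq C_2-2|A|^2+\Big(\frac{2pC_1}{|A|^2}-\frac1{K^2}\Big)|\nabla H|^2 .
\]
Therefore $|A|^2\leq\max\{C_2/2,\ 2pC_1K^2\}$ at the maximum point.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $T<\infty$, Proposition \ref{angle} bounds $w$ away from zero on $\Sigma\times[0,T)$. Proposition \ref{main} then bounds $|A|$, which is impossible at a finite maximal time.
\end{proof}

\section{Convergence at infinity}

Suppose in addition that $c\geq0$. Then $\eta',\eta''\geq\delta>0$ for all time. By Proposition \ref{main} and (\ref{der}), each $|\nabla^kA|$ is bounded on $\Sigma\times[0,\infty)$. All constants in this section are independent of $t$.

We first compare the induced metrics with a fixed one. Let $\pi$ be the orthogonal projection of $TM$ onto the tangent planes of the first local factor. On $T\Sigma_t$ it has norm at most one and Jacobian $*\omega_1\geq\delta$. So $\gamma_t=|\pi\,dF_t|^2$ is a metric of constant curvature $c$ on $\Sigma$, and $\delta^2g_t\leq\gamma_t\leq g_t$. Let $\psi_t$ be the flow of the vector field $Z_t$ on $\Sigma$ defined by $\pi\,dF_t(Z_t)=-\pi H$. In local product coordinates the first component of $\tilde F_t=F_t\circ\psi_t$ does not move, so $\psi_t^*\gamma_t=\gamma_0$. The metrics induced by $\tilde F_t$ are thus uniformly equivalent to $\gamma_0$.

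In particular, intrinsic balls of radius $r\leq1$ in $\Sigma_t$ have area at least $r^2/C$. If $S$ is a tensor with $|S|$ and $|\nabla S|$ uniformly bounded, integration over a ball about a maximum point of $|S|$ gives
\begin{equation}\label{sup}
\max_{\Sigma_t}|S|^4\leq C\int|S|^2d\mu_t .
\end{equation}

\begin{pro}\label{decay}
The function $D(t)=\int|H|^2d\mu_t$ decays exponentially. If $c>0$, then $\eta',\eta''\to1$ uniformly. If $c=0$, then $|A|\to0$ uniformly.
\end{pro}

\begin{proof}
By (\ref{wH}), $D'\leq CD$. Hence for $t\geq1$
\begin{equation}\label{D}
D(t)\leq C\int_{t-1}^tD(s)\,ds=C\big(\operatorname{Area}(\Sigma_{t-1})-\operatorname{Area}(\Sigma_t)\big),
\end{equation}
and in particular $D(t)\to0$.

Let $c>0$. By (\ref{eta}), $L(1-\eta')\leq-c\delta(1-\eta')$. So $1-\eta'\leq e^{-c\delta t}$, and likewise for $\eta''$. The integral $\int\eta'd\mu_t=\int F_t^*\omega'$ does not depend on $t$, so the area converges to it exponentially. Now apply (\ref{D}).

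Let $c=0$. Then $M$ is flat, and $\Sigma$ is a torus because $\gamma_0$ is flat. As in \cite{stw}, the Gauss--Bonnet theorem gives $\int|A|^2d\mu_t=D(t)$. So $|A|\to0$ uniformly, by (\ref{sup}). Since $M$ is flat, parallel transport in $t$ identifies the bundles $\tilde F_t^*TM$, with their metrics and connections, with one fixed bundle. The Poincar\'e inequality of that bundle and the equivalence of the metrics give
\[
\min_{\barbla v=0}\int|H-v|^2d\mu_t\leq C_3\int|\barbla H|^2d\mu_t\leq C_3\int\big(|\nabla H|^2+|A|^2|H|^2\big)d\mu_t ,
\]
where $v$ ranges over the parallel sections of $F_t^*TM$. For such $v$, the function $\la H,v\ra$ is the divergence of the tangential part of $v$ and has integral zero. The minimum is therefore $D(t)$. By (\ref{wH}),
\[
D'\leq\int\big(-2|\nabla H|^2+2|A|^2|H|^2\big)d\mu_t\leq\Big(-\frac2{C_3}+4\max_{\Sigma_t}|A|^2\Big)D ,
\]
and the right side is at most $-D/C_3$ for large $t$.
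\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{decay} and (\ref{sup}), $\max|H|$ decays exponentially. So does every $\max|\nabla^kH|$, by induction and the interpolation inequality $\max|\nabla S|^2\leq C\max|S|\max|\nabla^2S|$. Thus $F_t$ converges uniformly, and $\frac{d}{dt}g_{ij}=-2\la H,A_{ij}\ra$ decays exponentially with all its covariant derivatives. Integrating in time, the metrics $g_t$ converge smoothly to a metric. The bounds on $\nabla^kA$ then control all derivatives of $F_t$, so $F_t$ converges smoothly to an immersion.

If $c=0$, the limit has $A=0$. If $c>0$, it has $*\omega_1=1$. It is then everywhere tangent to the first local factor, and so is totally geodesic.
\end{proof}

\section{Applications}

The product of two unit spheres is Einstein with $c=1$. The forms $\omega'=\omega_1+\omega_2$ and $\omega''=\omega_1-\omega_2$ are as in Theorem B.

\begin{proof}[Proof of Theorem D]
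Initially $\eta'$ and $\eta''$ are non-negative, and neither vanishes identically. By (\ref{eta}) and the strong maximum principle, both are positive for $t>0$. Theorems B and C apply from any positive time on, and the limit has $*\omega_1=1$. It is thus a local diffeomorphism from $\Sigma$ to a slice $S^2\times\{q\}$. Since $\Sigma$ is closed and $S^2$ is simply connected, it is a diffeomorphism.
\end{proof}

In particular, let $f:S^2\to S^2$ have Jacobian of absolute value less than one. Its graph satisfies $*\omega_1>|*\omega_2|$. As $*\omega_1$ stays positive, each $\Sigma_t$ projects diffeomorphically to the first factor and is the graph of a map $f_t$. These maps converge smoothly to a constant, which is Corollary D of \cite{wa}.

\begin{rem}
The estimate of Proposition \ref{main} is special to surfaces. In dimension $n$ the constant $2$ in Lemma \ref{kato} becomes $1+2/n$. For $n>2$ the gradient term in $L\log|A|$ can then no longer be made small, and $p$ can no longer be taken arbitrarily large.
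\end{rem}

\begin{thebibliography}{99}

\bibitem{ab} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010), 357--395.

\bibitem{cl} J. Chen and J. Li, \emph{Mean curvature flow of surface in 4-manifolds}, Adv. Math. 163 (2001), 287--309.

\bibitem{eh} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989), 453--471.

\bibitem{gk} Y. Giga and R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{hh} R. Haslhofer and O. Hershkovits, \emph{Singularities of mean convex level set flow in general ambient manifolds}, arXiv:1508.00840.

\bibitem{hu1} G. Huisken, \emph{Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature}, Invent. Math. 84 (1986), 463--480.

\bibitem{hu2} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

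\bibitem{il} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint.

\bibitem{ls} N. Q. Le and N. Sesum, \emph{Blow-up rate of the mean curvature during the mean curvature flow and a gap theorem for self-shrinkers}, arXiv:1011.5245.

\bibitem{rv} E. Ruh and J. Vilms, \emph{The tension field of the Gauss map}, Trans. Amer. Math. Soc. 149 (1970), 569--573.

\bibitem{ss1} A. Savas-Halilaj and K. Smoczyk, \emph{Mean curvature flow of area decreasing maps between Riemann surfaces}, arXiv:1602.07595.

\bibitem{ss2} A. Savas-Halilaj and K. Smoczyk, \emph{Codimension two mean curvature flow of entire graphs}, arXiv:2403.10739.

\bibitem{ssy} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975), 275--288.

\bibitem{si} L. Simon, \emph{Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

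\bibitem{sm} K. Smoczyk, \emph{Mean curvature flow in higher codimension: introduction and survey}, in Global Differential Geometry, Springer, 2012; arXiv:1104.3222.

\bibitem{stw} K. Smoczyk, M.-P. Tsui and M.-T. Wang, \emph{Curvature decay estimates of graphical mean curvature flow in higher codimensions}, arXiv:1401.4154.

\bibitem{st} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations 2 (1994), 443--480.

\bibitem{wa} M.-T. Wang, \emph{Mean curvature flow of surfaces in Einstein four-manifolds}, J. Differential Geom. 57 (2001), 301--338.

\bibitem{wa2} M.-T. Wang, \emph{Gauss maps of the mean curvature flow}, Math. Res. Lett. 10 (2003), 287--299.

\bibitem{wh} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.

\end{thebibliography}
\end{document}
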